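\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{proposition}{{\bf Proposition}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{remark}{Remark}

\begin{document}

\title[L.c.K. manifolds as universal models]{Locally conformal K\"ahler manifolds as universal models for locally conformal symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact locally conformal symplectic manifold with integral period lattice, exact or not, embeds in a compact locally conformal K\"ahler manifold. The same holds for almost every lattice of any rank. For all lattices, it is a reduction of such a manifold. The targets are quotients of toric manifolds of infinite type; the classical families of examples do not suffice.
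\end{abstract}
\maketitle

\section{Introduction and statement of results}

A {\it locally conformal symplectic (l.c.s.)} structure on a manifold $M$ consists of a non-degenerate 2-form $\Phi$ and a closed 1-form $\w$, the {\it Lee form}, such that
\[d_\w\Phi:=d\Phi-\w\wedge\Phi=0\]
(see \cite{Va}). It is {\it exact} if $\Phi=d_\w\alpha$, and {\it locally conformal K\"ahler (l.c.K.)} if $\Phi$ is the fundamental form of a Hermitian metric on a complex manifold. The periods of $\w$ form a subgroup $\Lambda\subset\R$, the {\it period lattice}, which is called {\it integral} if $\Lambda=\Z$. Throughout, compact manifolds are connected and have no boundary, and $\Lambda\neq0$.

By Tischler's theorem \cite{Ti}, a compact symplectic manifold with integral class is a symplectic submanifold of a projective space. Using products of projective spaces one can drop integrality. Hence every compact symplectic manifold sits inside a compact K\"ahler manifold.

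Marrero, Mart\'{\i}nez Torres and Padr\'on \cite{MMP} looked for the conformal counterpart of this fact. They embedded every compact {\it exact} l.c.s. manifold with integral period lattice in a Hopf manifold $S^{2N-1}\times S^1$, and compared their theorem with the holomorphic embedding theorem of Ornea and Verbitsky \cite{OV10}. For structures of the first kind, which are exact too, they also found non-compact universal models for reduction, in the spirit of Gotay and Tuynman \cite{GT}. They asked for universal models for arbitrary l.c.s. manifolds, and identified the shortage of compact examples as the obstacle.

On the symplectic side that shortage has disappeared, thanks to the existence theorems of Eliashberg and Murphy \cite{EM} and of Bertelson and Meigniez \cite{BM}. On the K\"ahler side examples are still rare. The list in \cite{OV24} consists of l.c.K. manifolds with potential, Oeljeklaus--Toma manifolds \cite{OT}, Kato manifolds \cite{Ka,Br,IOP}, and their blow-ups. It is therefore far from clear that l.c.K. manifolds can play the role of projective spaces. We show that they do, under a hypothesis on the Lee form alone.

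Call $\Lambda$ {\it transcendental} if for one (equivalently, every) basis $\mu_1,\dots,\mu_k$ of $\Lambda$ the numbers $e^{\mu_1},\dots,e^{\mu_k}$ are algebraically independent over $\Q$. Almost every lattice of rank $k$ is transcendental. By the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{Ba}, so is every lattice made of algebraic numbers, and in particular $\Z$.

\begin{theorem}\label{thm:main}
Let $(M,\Phi,\w)$ be a compact l.c.s. manifold whose period lattice is integral or, more generally, transcendental. Then there are a compact l.c.K. manifold $(X,\Phi_X,\w_X)$ with the same period lattice and an embedding $\Psi\colon M\to X$ such that
\begin{equation}\label{eq:emb}
\Psi^*\Phi_X=\Phi,\qquad \Psi^*\w_X=\w .
\end{equation}
\end{theorem}

The manifold $X$ belongs to a combinatorial family, the {\it toric models} of section \ref{sec:toric}. For an arbitrary lattice we determine exactly which forms they induce. Let $\tilde M$ be the smallest covering on which $\w$ is exact. Its deck group $\Gamma$ multiplies the closed form $\tilde\Phi$ associated with $\Phi$ by a character $\chi$. We say that $\Phi$ is a {\it Poincar\'e series} if
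\[\tilde\Phi=\sum_{g\in\Gamma}\chi(g)\,g_*\beta\]
for some closed 2-form $\beta$ with compact support (see section \ref{sec:poincare}).

\begin{theorem}\label{thm:crit}
Let $M$ be a compact manifold, $\w$ a closed 1-form with period lattice $\Lambda$, and $\Phi$ a $d_\w$-closed 2-form, possibly degenerate. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ is a Poincar\'e series.
\item[(b)] There is an embedding of $M$ satisfying \eqref{eq:emb} into a toric model with period lattice $\Lambda$.
\end{enumerate}
Both hold if $\Phi$ is $d_\w$-exact, and both hold if $\Lambda$ is transcendental.
\end{theorem}

For reduction no hypothesis is needed. We say that $(M,\Phi,\w)$ is the {\it reduction} of $(X,\Phi_X,\w_X)$ by a submanifold $C$ if there is a surjective submersion $\varpi\colon C\to M$ with connected fibers such that $\Phi_X|_C=\varpi^*\Phi$ and $\w_X|_C=\varpi^*\w$. Then $M$ is the leaf space of $\ker\Phi_X|_C$ (compare \cite{HR}). As in \cite{GT,MMP}, $C$ need be neither compact nor coisotropic.

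\begin{theorem}\label{thm:red}
Every compact l.c.s. manifold is the reduction of a toric model with the same period lattice. If the lattice is integral and $\dim M=2n$, it is also the reduction of $S^{2N-1}\times S^1$ with a positive multiple of its standard l.c.s. form, for any $N\geq 4n+8$.
\end{theorem}

Our last result shows that the arithmetic hypothesis is the right one for toric models, and that theorem \ref{thm:main} cannot be proved with the three classical families.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item If $\Lambda$ is not transcendental, some compact l.c.s. manifold with period lattice $\Lambda$ is not a Poincar\'e series. Thus toric models are universal for embedding precisely for the transcendental lattices.
\item There is a compact l.c.s. manifold with integral period lattice which admits no map satisfying \eqref{eq:emb} into an exact l.c.K. manifold, an Oeljeklaus--Toma manifold or a Kato manifold, whatever l.c.K. form is chosen on them.
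\end{enumerate}
\end{theorem}

For a lattice which is not transcendental, we do not decide whether every compact l.c.s. manifold embeds in {\it some} compact l.c.K. manifold.

Here is the idea. Applying Tischler's argument to each term of a Poincar\'e series gives an equivariant map from $\tilde M$ to an infinite product of projective spaces indexed by $\Gamma$. Near a given point only boundedly many factors are in use. We build a toric manifold of finite dimension in which these factors appear as exceptional divisors, and in which the coordinates of a factor no longer in use are handed over to a distant one.

Compact complex manifolds obtained from infinite periodic fans go back to Inoue, and in higher dimensions to Tsuchihashi \cite{Ts} and Sankaran \cite{Sa}. L.c.K. metrics on toric Kato manifolds are studied in \cite{IOP,IOPR}. Our models are relatives of these, and we put metrics on them with the symplectic potentials of Guillemin \cite{Gu} and Abreu \cite{Ab}.

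Section \ref{sec:poincare} deals with Poincar\'e series and section \ref{sec:toric} with toric models. Theorems \ref{thm:main} and \ref{thm:crit} are proved in section \ref{sec:emb}, theorem \ref{thm:red} in section \ref{sec:red}, and theorem \ref{thm:sharp} in section \ref{sec:known}. After some concluding questions, an appendix supplies an equivariant resolution lemma.

\section{Twisted cohomology and Poincar\'e series}\label{sec:poincare}

Let $M$ be compact and let $\w$ be a closed 1-form with period lattice $\Lambda$ of rank $k$. On the smallest exact covering $\tilde M$ write $\w=df$. The deck group $\Gamma$ is isomorphic to $\Lambda$, and
\[g^*e^{-f}=\chi(g)e^{-f}\]
for an injective character $\chi\colon\Gamma\to\R^{>0}$ with image $e^\Lambda$. A form $\eta$ on $\tilde M$ is {\it automorphic} if $g^*\eta=\chi(g)\eta$ for all $g$. The assignment $\Phi\mapsto\tilde\Phi=e^{-f}\Phi$ identifies $(\Omega^*(M),d_\w)$ with the complex of automorphic forms. We denote its cohomology by $H^*_\w(M)$.

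Write $g_*=(g^{-1})^*$. For a compactly supported form $\beta$ on $\tilde M$, the locally finite sum
\[S\beta=\sum_{g\in\Gamma}\chi(g)\,g_*\beta\]
is automorphic, and $dS=Sd$. The second part of the next lemma is a familiar property of transcendental local systems (compare \cite{Fa}).

\begin{lemma}\label{lem:series}
Every $d_\w$-exact 2-form is a Poincar\'e series, so being a Poincar\'e series depends only on the class in $H^2_\w(M)$. If $\Lambda$ is transcendental, every $d_\w$-closed 2-form is a Poincar\'e series.
\end{lemma}

\begin{proof}
Take a compactly supported function $b$ with $\sum_g g_*b=1$. An automorphic 1-form $\alpha$ equals $S(b\alpha)$, so $d\alpha=S\,d(b\alpha)$.

For the second statement, triangulate $M$. The finitely supported integral cochains of $\tilde M$ form a complex $C^*$ of finitely generated free $\Z[\Gamma]$-modules, with $g$ acting by $g_*$. Make $\R$ a $\Z[\Gamma]$-module through $g\mapsto\chi(g)^{-1}$. Then $S$ identifies $C^*\otimes_{\Z[\Gamma]}\R$ with the complex of automorphic real cochains.

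If $\Lambda$ is transcendental, $\Z[\Gamma]\to\R$ is injective. So $\R$ is an extension of the fraction field of $\Z[\Gamma]$, and is flat. Therefore
\[H^2_\w(M)=H^2_c(\tilde M;\Z)\otimes_{\Z[\Gamma]}\R .\]
Since integration over simplices commutes with $S$, every class is a real linear combination of classes $[S\beta]$ with $\beta$ closed and compactly supported.
\end{proof}

Let $\sigma$ be the Fubini--Study form on $\CP^N$ giving area 1 to a line, and let $o=[1:\dots:1]$. We need Tischler's argument with compact supports.

\begin{lemma}\label{lem:tischler}
Let $\beta$ be a closed compactly supported 2-form on $\tilde M$. There are $N\geq1$, numbers $\kappa_1,\dots,\kappa_r>0$ and smooth maps $\phi_j\colon\tilde M\to\CP^N$, equal to $o$ outside a compact set, such that $\beta=\sum_j\kappa_j\phi_j^*\sigma$.
\end{lemma}

\begin{proof}
The class of $\beta$ in $H^2_c(\tilde M;\R)$ is a combination of integral classes, and after changing signs the coefficients are positive. If $2N>\dim M$, each integral class is that of $\phi^*\sigma$ for a map $\phi$ equal to $o$ outside a compact set.

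What remains is $d\alpha$ with $\alpha$ compactly supported. By a partition of unity, $d\alpha$ is a finite sum of forms $du\wedge dv$ with $u,v$ compactly supported. The map $(u,v)$ takes values in a disc of $\R^2$. For large $\kappa$ this disc embeds symplectically in a line of $(\CP^N,\kappa\sigma)$, with the origin sent to $o$. Each summand thus gives one more map $\phi_j$.
\end{proof}

\section{Toric models}\label{sec:toric}

Fix $\Gamma$ and $\chi$ as above. Choose a basis of $\Gamma$ on which $\chi>1$. Let $g_1,\dots,g_k$ be the exponents of $g$ in this basis, and put $|g|=\max|g_i|$.

\subsection{Periodic polyhedra}
The function $\max\{\log\chi(g),-g_1,\dots,-g_k\}$ is positive and homogeneous of degree one on $\R^k\setminus\{0\}$. So it is at least $2\epsilon|g|$ for some $\epsilon>0$. Choose $m\geq2$ with $4^{1/(m-1)}<e^\epsilon$, and let $A\in GL(m,\Z)$ be the companion matrix of
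\[x^m-3x^{m-1}-1 .\]
This polynomial has a real root $a\in(3,4)$. By Rouch\'e's theorem its other $m-1$ roots lie in the open unit disc. They satisfy $|x|^{m-1}=|x-3|^{-1}>1/4$, hence $e^{-\epsilon}<|x|<1$. Since $a>e$,
\begin{equation}\label{eq:E}
E(g):=\chi(g)+\sum_{i=1}^k a^{-g_i}\geq e^{2\epsilon|g|}.
\end{equation}

Let $g$ act on $L_0=(\Z^m)^k$ by $A^{-g_i}$ on the $i$-th summand. For a finite $\Gamma$-set $I$, possibly empty, consider the $\Gamma$-module
\[L=L_0\oplus\Z^I .\]
There is an invariant splitting $L_\R=\R e_1\oplus\dots\oplus\R e_k\oplus W$ with
\begin{equation}\label{eq:W}
ge_i=a^{-g_i}e_i,\qquad \|g|_W\|\leq \mathrm{const}\cdot e^{\epsilon|g|}.
\end{equation}

Let $\Gamma$ act on $V=L_\R^*$ by $gp=\chi(g)\,p\circ g^{-1}$. The coordinates $x_i=\langle p,e_i\rangle$ are multiplied by $\chi(g)a^{g_i}$. So on the invariant convex set
\[\cC=\{p\in V: x_1>0,\dots,x_k>0\},\]
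the vector $(\log x_i)\in\R^k$ is translated by $(\log\chi(g)+g_i\log a)_i$. If $\mu_j>0$ are the values of $\log\chi$ on the basis, this linear map of $g$ has determinant $(\log a)^{k-1}(\log a+\sum\mu_j)\neq0$. The translations therefore form a cocompact lattice in $\R^k$. In particular $\Gamma$ acts freely and properly on $\cC$.

An affine function $\ell(p)=\langle p,v\rangle+c$ is {\it admissible} if $c>0$ and its {\it normal} $v$ lies in $L$ and has positive components along $e_1,\dots,e_k$. Its {\it translates} are the admissible functions
\[(g\ell)(p)=\chi(g)\,\ell(g^{-1}p)=\langle p,gv\rangle+\chi(g)c .\]

\begin{lemma}\label{lem:growth}
Let $\ell$ be admissible and let $K\subset\cC$ be compact. There is $\delta>0$ such that, for all but finitely many $g$,
\[g\ell\geq\delta E(g)\ \text{ on }K,\qquad |gv|\leq\delta^{-1}E(g).\]
If the constant term of $\ell$ is increased enough, all translates of $\ell$ are positive on $\Gamma K$.
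\end{lemma}

\begin{proof}
Write $v=\sum v_ie_i+w$ with $w\in W$. Then
\[g\ell=\sum_i v_ia^{-g_i}x_i+c\chi(g)+\langle p,gw\rangle .\]
On $K$ the first two terms together are at least a positive multiple of $E(g)$. The last one is $o(E(g))$, by \eqref{eq:E} and \eqref{eq:W}. The bound on $gv$ follows from the same formulas. Raising $c$ raises every $g\ell$, and this takes care of the finitely many exceptional $g$.
\end{proof}

A {\it periodic polyhedron} is a set
\[P=\{p\in\cC: g\ell(p)\geq0\text{ for all }g\in\Gamma,\ \ell\in\mathcal L\},\]
where $\mathcal L$ is a finite set of admissible functions, such that $P$ has non-empty interior and $P/\Gamma$ is compact. By lemma \ref{lem:growth}, $P$ is locally defined by finitely many inequalities. Its facets are compact: if $P=\Gamma K$ with $K$ compact, then $\ell$ has a zero on $gK$ for only finitely many $g$. Each facet $F$ is cut out by a unique admissible function $\ell_F=\langle\cdot,v_F\rangle+c_F$ with primitive normal, and $\ell_{gF}=g\ell_F$.

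\begin{lemma}\label{lem:bound}
For every compact $K\subset\cC$ there is a finite set of admissible functions whose normals span $L_\R$, whose translates are all positive on $\Gamma K$, and which defines a periodic polyhedron.
\end{lemma}

\begin{proof}
Every non-empty open cone in $L_\R$ contains lattice points. So we can choose finitely many admissible normals which span $L_\R$ and whose $W$-components positively span $W$. Choose the constant terms by lemma \ref{lem:growth}. When $(x_1,\dots,x_k)$ stays in a compact subset of $(\R^{>0})^k$, the resulting inequalities bound $p|_W$. Hence the quotient by $\Gamma$ is compact.
\end{proof}

A face of $P$ is {\it regular} if the primitive normals of the facets containing it are part of a basis of $L$, and {\it singular} otherwise. We call $P$ regular if all its faces are. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:resolve}
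Let $P$ be a periodic polyhedron and let $Z\subset P$ be a closed invariant set disjoint from the singular faces. Then there is a regular periodic polyhedron $P'\subset P$ which coincides with $P$ near $Z$.
\end{lemma}

\subsection{The l.c.K. structure}
Let $P$ be a regular periodic polyhedron and let $T=L_\R/L$. Delzant's construction \cite{De}, in the non-compact form of \cite{KL}, gives a connected symplectic manifold $(\tilde X_P,\Omega)$. It is obtained from $P\times T$ by collapsing, over each facet $F$, the circle generated by $v_F$.

We recall its charts. Suppose that the facets through a point have functions $\ell_1,\dots,\ell_s$ and normals $v_1,\dots,v_s$. Complete these to a basis $v_1,\dots,v_n$ of $L$. Put $p_i=\langle p,v_i\rangle$, and write elements of $T$ as $\vartheta=\sum\vartheta_iv_i$. Then
\begin{equation}\label{eq:chart}
z_i=\sqrt{\ell_i/\pi}\;e^{2\pi\sqrt{-1}\,\vartheta_i}\quad(i\leq s),\qquad p_i,\ \vartheta_i\quad(i>s)
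\end{equation}
are Darboux coordinates for $\Omega=\sum dp_i\wedge d\vartheta_i$.

The action $(p,\vartheta)\mapsto(gp,g\vartheta)$ induces a smooth, free, proper and cocompact action of $\Gamma$ on $\tilde X_P$, with $g^*\Omega=\chi(g)\Omega$. Put $X_P=\tilde X_P/\Gamma$.

\begin{proposition}\label{pro:lck}
There is a $\Gamma$-invariant complex structure on $\tilde X_P$ for which $\Omega$ is a K\"ahler form. Hence $X_P$ is a compact l.c.K. manifold with period lattice $\Lambda$.
\end{proposition}

\begin{proof}
We first construct a smooth function $\rho>0$ near $P$, with negative definite Hessian and with $\rho(gp)=\chi(g)\rho(p)$. By lemma \ref{lem:bound} there are finitely many admissible functions $\ell'$, with spanning normals, whose translates are positive on $P$. Let $\mathcal F$ be the family of all translates of the functions $\ell'$ and $\ell'+1$, and put
\[\rho=\Big(\sum_{\ell\in\mathcal F}\ell^{-1}\Big)^{-1}.\]
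By lemma \ref{lem:growth}, every derivative of the term indexed by $g$ is locally $O(1/E(g))$. So $\rho$ is smooth near $P$, and it clearly transforms as required. Denoting derivatives in a fixed direction by dots,
\[\ddot\rho=-2\rho^3\Big[\sum\frac1\ell\,\sum\frac{\dot\ell^2}{\ell^3}-\Big(\sum\frac{\dot\ell}{\ell^2}\Big)^2\Big]\leq0\]
by Cauchy--Schwarz. Equality requires $\dot\ell/\ell$ to be the same for all $\ell\in\mathcal F$. Comparing $\ell'$ with $\ell'+1$ gives $\dot\ell'=0$ for all $\ell'$, so the direction is zero.

Let $\tau$ be a smooth function on $(0,\infty)$ with $\tau(t)=t\log t$ for $t\leq1$ and $\tau(t)=0$ for $t\geq2$. For a constant $B>0$ define on the interior of $P$
\[u=\frac1{4\pi}\sum_F\rho\,\tau(\ell_F/\rho)-B\rho ,\]
where $F$ runs over the facets. The sum is locally finite by lemma \ref{lem:growth}, and $u(gp)=\chi(g)u(p)$. Near any point of $P$, with the notation of \eqref{eq:chart},
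\begin{equation}\label{eq:guillemin}
u=\frac1{4\pi}\sum_{i\leq s}\ell_i\log\ell_i+h,\qquad h=h_0-B\rho,
\end{equation}
where $h_0$ is smooth up to the boundary and independent of $B$. Cover a compact fundamental set by finitely many such neighborhoods. For large $B$, the Hessian of $h$ is positive definite on all of them. By equivariance the same then holds near every point of $P$.

In particular $u$ has positive definite Hessian. Over the interior of $P$, the functions
\[w_i=\exp2\pi\Big(\frac{\partial u}{\partial p_i}+\sqrt{-1}\,\vartheta_i\Big)\]
are therefore holomorphic coordinates of a complex structure for which $\Omega$ is K\"ahler. It is $\Gamma$-invariant, because $du\colon \operatorname{int}P\to V^*=L_\R$ satisfies $du_{gp}=g\,du_p$.

It remains to extend it over the boundary. By \eqref{eq:guillemin}, for $i\leq s$ the function $w_i$ is $z_i$ times a positive smooth function of $p$, and for $i>s$ it is smooth and non-zero. Where $z_1=\dots=z_s=0$, the differential $dw_i$ is a positive multiple of $dz_i$ for $i\leq s$, while
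\[d\log w_i=2\pi\Big(\sum_{j>s}\frac{\partial^2h}{\partial p_i\partial p_j}\,dp_j+\sqrt{-1}\,d\vartheta_i\Big)\qquad(i>s).\]
Since the Hessian of $h$ is positive definite, the $w_i$ are still coordinates at these points, and $\Omega$ is still positive.

Finally, $\Omega/\rho$ descends to an l.c.K. form on $X_P$ with Lee form $-d\log\rho$. Its periods form the group $\log\chi(\Gamma)=\Lambda$.
\end{proof}

A {\it toric model} is a manifold $X_P$ with any l.c.K. form in the conformal class of $\Omega/\rho$. It is specified by finitely many integers and real numbers.

\begin{proposition}\label{pro:series}
The l.c.K. form of a toric model is a Poincar\'e series.
\end{proposition}

\begin{proof}
Over the interior of $P$ we have $\Omega=d\lambda$, where $\lambda=\sum p_i\,d\vartheta_i$ is automorphic and independent of the basis. In a chart \eqref{eq:chart}, $p_i=\ell_i-c_i$ for $i\leq s$, and the forms $\ell_i\,d\vartheta_i$ are smooth. So $\lambda+\sum_{i\leq s}c_i\,d\vartheta_i$ is smooth.

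The preimage $D_F$ of a facet $F$ is compact. The local angular forms $d\vartheta_i$ around $D_F$ differ by smooth forms on overlaps of charts. A partition of unity thus gives a 1-form $\psi_F$ on $\tilde X_P\setminus D_F$ which vanishes outside a compact neighborhood of $D_F$ and differs from each of them by a smooth form. Then $d\psi_F$ extends to a smooth closed form with compact support.

The group $\Gamma$ permutes the facets freely and with finitely many orbits, so we may take $\psi_{gF}=g_*\psi_F$. Since $c_{gF}=\chi(g)c_F$, the form $\lambda'=\lambda+\sum_Fc_F\psi_F$ is smooth and automorphic, and
\[\Omega=d\lambda'-\sum_Fc_F\,d\psi_F .\]
The last sum is a Poincar\'e series, and lemma \ref{lem:series} applies.
\end{proof}

\section{Universal models via embedding}\label{sec:emb}

The building block is the blow-up of $\C^{N+1}$ at the origin, with size $\kappa$. This is the toric manifold $Y_\kappa$ of the regular polyhedron
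\[\{t_0\geq0,\dots,t_N\geq0,\ t_0+\dots+t_N\geq\kappa\}.\]
Its exceptional divisor lies over the facet $\sum t_i=\kappa$ and is $(\CP^N,\kappa\sigma)$. On it $t_i=\kappa|Z_i|^2$ and $2\pi\vartheta_i=\arg Z_i$, where $Z$ is a unit vector of homogeneous coordinates.

\begin{proof}[Proof of theorem \ref{thm:crit}]
The last assertion of the theorem follows from the equivalence and lemma \ref{lem:series}.

Assume (b). The embedding lifts to a $\Gamma$-equivariant map $\tilde M\to\tilde X_P$, which pulls back $\Omega$ to a constant multiple of $\tilde\Phi$. This map is proper because $M$ is compact. So (a) follows from proposition \ref{pro:series}.

Now assume (a). By lemma \ref{lem:tischler},
\begin{equation}\label{eq:sum}
\tilde\Phi=\sum_{g\in\Gamma}\sum_{j=1}^r\chi(g)\,\kappa_j\,g_*\phi_j^*\sigma ,
\end{equation}
with all $\phi_j\colon\tilde M\to\CP^N$ equal to $o$ outside a compact set $K$. Let $\phi_{j0},\dots,\phi_{jN}$ be homogeneous coordinates of $\phi_j$ normalized by $\sum_i|\phi_{ji}|^2=1$, and let $\kappa=\max\kappa_j$. Choose a compact set $K'\supset K$ and a smooth function $\zeta\colon\tilde M\to[0,1]$ with $\zeta=0$ near $K$ and $\zeta=1$ outside $K'$.

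\smallskip
{\it Step 1: the lattice.} Let $\cC_0\subset V_0$ be the sets of section \ref{sec:toric} for $L=L_0$. There is a smooth equivariant map $\iota\colon\tilde M\to\cC_0$. Indeed, we can take $\iota(z)$ to vanish on $W$, and take for $\log x_i\circ\iota$ a primitive of a closed 1-form on $M$ with the required periods.

By lemma \ref{lem:growth} there is an admissible function $\ell^-$ on $V_0$ whose translates are all positive on $\iota(\tilde M)$. Put $\ell_0=\ell^-+\kappa$ and let $v_0$ be its normal. Then
\begin{equation}\label{eq:low}
g\ell_0>\chi(g)\kappa\quad\text{on }\iota(\tilde M),\text{ for all }g .
\end{equation}
Let $\Gamma'\subset\Gamma$ be the subgroup of $d$-th powers. By lemma \ref{lem:growth} again, we can take $d$ so large that, for all $g\in\Gamma'\setminus\{1\}$,
\begin{equation}\label{eq:far}
gK'\cap K'=\emptyset\qquad\text{and}\qquad g\ell^->\ell_0\ \text{ on }\iota(K').
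\end{equation}

Choose a smooth embedding $(y_1,\dots,y_b)\colon M\to\R^b$ and put $y_0=1$. Let
\[I=\big(\{1,\dots,r\}\times\{0,\dots,N\}\times\Gamma/\Gamma'\big)\sqcup\{0,\dots,b\},\]
with $\Gamma$ acting only on the factor $\Gamma/\Gamma'$, and let $L=L_0\oplus\Z^I$. The basis of $\Z^I$ gives coordinates $q_{ji[g]}$ and $q_0,\dots,q_b$ on $V$, complementary to those of $V_0$. Consider the admissible functions
\[\ell_{ji}=\ell_0+q_{ji[1]},\qquad \ell_j=\sum_{i=0}^N\ell_{ji}-\kappa_j ,\]
and let $v_{ji}$ be the normal of $\ell_{ji}$. Note that $g\ell_{ji}=g\ell_0+q_{ji[g]}$. Thus all $g$ in one coset of $\Gamma'$ share the same coordinates $q$.

\smallskip
{\it Step 2: the moment map.} Define on $\tilde M$ the non-negative smooth functions
\[t_{ji}=\zeta^2\,\ell_0\circ\iota+(1-\zeta^2)\,\kappa_j|\phi_{ji}|^2 .\]
The difference $t_{ji}-\ell_0\circ\iota$ is supported in $K'$, and
\begin{equation}\label{eq:exc}
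\sum_it_{ji}-\kappa_j=\zeta^2\big((N+1)\,\ell_0\circ\iota-\kappa_j\big).
\end{equation}
The last factor is positive by \eqref{eq:low}. Let $p\colon\tilde M\to\cC$ be the smooth equivariant map with $V_0$-component $\iota$ and with
\[q_{ji[h]}\circ p=\sum_{g\in h\Gamma'}\chi(g)\,g_*(t_{ji}-\ell_0\circ\iota),\qquad q_l\circ p=e^{-f}y_l .\]
By \eqref{eq:far}, at most one term of the sum is non-zero near any point. We claim that
\begin{align}
(g\ell_{ji})(p(z))&=\chi(g)\,t_{ji}(g^{-1}z)&&\text{for $z$ in a neighborhood of }gK',\label{eq:on}\\
(g\ell_{ji})(p(z))&>\chi(g)\kappa&&\text{for }z\notin gK'.\label{eq:off}
\end{align}

Formula \eqref{eq:on} is immediate from the definitions. For \eqref{eq:off}, suppose first that $z$ lies in no $hK'$ with $h\in g\Gamma'$. Then $q_{ji[g]}(p(z))=0$, and \eqref{eq:low} applies. Otherwise we may assume, by equivariance, that $z\in K'$ and $g\in\Gamma'\setminus\{1\}$. Then by \eqref{eq:far}
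\[(g\ell_{ji})(p(z))=(g\ell^-)(\iota z)+\chi(g)\kappa-\ell_0(\iota z)+t_{ji}(z)>\chi(g)\kappa .\]
This proves the claim. Together with \eqref{eq:exc}, it shows that $g\ell_{ji}$ and $g\ell_j$ are non-negative on $p(\tilde M)$, and positive at $p(z)$ whenever $z\notin gK'$.

\smallskip
{\it Step 3: the model.} The set $Z=p(\tilde M)$ consists of the translates of a compact set, so it is closed in $\cC$. Take a finite set of admissible functions given by lemma \ref{lem:bound}, with all translates positive on $Z$. Add to it the $\ell_{ji}$ and the $\ell_j$, and let $P$ be defined by all the translates. Then $Z\subset P$, and $P/\Gamma$ is compact.

Fix $z_0\in\tilde M$ and let $G=\{g: z_0\in gK'\}$. Near $p(z_0)$, the set $P$ is defined by the inequalities
\[g\ell_{ji}\geq0,\qquad \sum_ig\ell_{ji}\geq\chi(g)\kappa_j\qquad(g\in G).\]
By \eqref{eq:far}, the elements of $G$ lie in distinct cosets of $\Gamma'$. Each $gv_{ji}$ is the sum of $gv_0\in L_0$ and the basis vector of $\Z^I$ with index $(j,i,[g])$. So these vectors, for $g\in G$, together with a basis of $L_0$ and the remaining basis vectors of $\Z^I$, form a basis of $L$.

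It follows that near $p(z_0)$ the set $P$ is a product of an affine space and of the polyhedra of the blow-ups $Y_{\chi(g)\kappa_j}$. In particular $P$ is a periodic polyhedron and $Z$ meets no singular face. By lemma \ref{lem:resolve} we may replace $P$ by a regular periodic polyhedron without changing it near $Z$. Over a neighborhood of $p(z_0)$, the manifold $\tilde X_P$ is then symplectically an open subset of
\begin{equation}\label{eq:prod}
(\R^{n'}\times T^{n'})\times\prod_{g\in G}\prod_{j=1}^rY_{\chi(g)\kappa_j}.
\end{equation}

\smallskip
{\it Step 4: the embedding.} Outside $K$ we take all the coordinates $\phi_{ji}$ real and positive. Put
\[\vartheta(z)=\frac1{2\pi}\sum_{g,j,i}\arg\phi_{ji}(g^{-1}z)\;gv_{ji}\in T,\qquad\tilde\Psi(z)=[p(z),\vartheta(z)]\in\tilde X_P .\]
Only those $g$ with $z\in gK$ contribute to the sum. There are two ambiguities in such a term.
\begin{itemize}
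\item The $\phi_{ji}$ are defined up to a common phase. This moves $\vartheta$ along the circle generated by the normal of $g\ell_j$, and $g\ell_j$ vanishes at $p(z)$ by \eqref{eq:exc} and \eqref{eq:on}.
\item The argument is undefined if $\phi_{ji}(g^{-1}z)=0$. This concerns the circle generated by $gv_{ji}$, and then $g\ell_{ji}$ vanishes at $p(z)$.
\end{itemize}
In both cases the circle is collapsed. So $\tilde\Psi$ is well defined, and it is equivariant.

We read $\tilde\Psi$ in the product \eqref{eq:prod}. Its first component is smooth and has zero angular part, so it pulls back the symplectic form to zero. Its component in $Y_{\chi(g)\kappa_j}$ is described as follows.
\begin{itemize}
\item Near $gK$ we have $\zeta\circ g^{-1}=0$, and the component is the map $\phi_j\circ g^{-1}$ into the exceptional divisor.
\item Outside $gK$ it lies on the real ray where $t_0=\dots=t_N>0$ and all angles vanish. It is smooth there because, by \eqref{eq:exc}, the coordinate normal to the exceptional divisor is $\zeta\circ g^{-1}$ times a positive smooth function. On this set the component pulls back the symplectic form to zero, and $g_*\phi_j^*\sigma$ vanishes as well.
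\end{itemize}
So this component is smooth and pulls back the symplectic form to $\chi(g)\kappa_j\,g_*\phi_j^*\sigma$. Adding up and using \eqref{eq:sum}, we get
\[\tilde\Psi^*\Omega=\tilde\Phi .\]

Let $\Psi\colon M\to X_P$ be the induced map. The ratios $q_l/q_0$ define smooth functions on $X_P$ near $\Psi(M)$, and they pull back to the $y_l$. Hence $\Psi$ is an embedding.

Finally, $\psi=e^{-f}/(\rho\circ p)$ is a positive function on $M$, and
\[\Psi^*(\Omega/\rho)=\psi\,\Phi,\qquad\Psi^*(-d\log\rho)=\w+d\log\psi .\]
Extend $\psi$ from $\Psi(M)$ to a positive smooth function on $X_P$. The l.c.K. form $\Phi_X=\Omega/(\psi\rho)$ satisfies \eqref{eq:emb}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
This is the transcendental case of theorem \ref{thm:crit}. The lattice $\Z$ is covered because $e$ is a transcendental number.
\end{proof}

\section{Universal models via reduction}\label{sec:red}

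We kill the class of $\Phi$ by a submersion with connected fibers. Gotay and Tuynman \cite{GT} use torus bundles for this purpose. We use a space of the homotopy type of a graph, which works for any twisted coefficients.

\begin{proof}[Proof of theorem \ref{thm:red}]
Take a finite good cover $\{U_i\}$ of $M$. Embed in $S^3$ the complete graph with one vertex for each $U_i$. Thicken its vertices to disjoint open balls $B_i$ and its edges to disjoint open tubes $T_{ij}$, in such a way that $T_{ij}$ meets only $B_i$ and $B_j$, each of them in a ball. Put
\[C'=\bigcup_iU_i\times B_i\ \cup\ \bigcup_{i<j}(U_i\cap U_j)\times T_{ij}\ \subset M\times S^3 .\]
The non-empty sets in this union form a good cover of $C'$ with no triple intersections. So $C'$ has the homotopy type of a graph, and its second cohomology vanishes for every local system.

Define $C$ in the same way from a shrinking of the cover and from slightly smaller balls and tubes, so that $C$ is open and relatively compact in $C'$. The projection $\varpi\colon M\times S^3\to M$ restricts to a surjective submersion on $C$. Its fibers are thickened complete graphs, hence connected.

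Put $\w'=\varpi^*\w$. On $C'$ we have $\varpi^*\Phi=d_{\w'}\alpha$ for some 1-form $\alpha$. After multiplying $\alpha$ by a cut-off function, we may assume that it is defined on $M\times S^3$ and that the equation holds on $C$. By theorem \ref{thm:crit} there is an embedding $\Psi$ of $M\times S^3$ in a toric model with period lattice $\Lambda$ such that
\[\Psi^*\Phi_X=d_{\w'}\alpha,\qquad\Psi^*\w_X=\w'.\]
Then $M$ is the reduction of this model by $\Psi(C)$.

Suppose now that $\Lambda=\Z$. Then $\w'$ is the pullback of the standard 1-form $d\theta$ under a map $M\times S^3\to S^1$. By \cite[Theorem 5]{MMP}, any 1-form on a compact $m$-manifold is induced by an embedding in $S^{2N-1}$ from a positive multiple $c\eta_N$ of the standard contact form, provided that $N\geq2m+2$. Apply this to $\alpha$, with $m=2n+3$. The two maps together give an embedding in $S^{2N-1}\times S^1$ which pulls back $d\theta$ to $\w'$ and $c\,d_{d\theta}\eta_N$ to $d_{\w'}\alpha$. We conclude as before.
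\end{proof}

\section{Sharpness and relation with the classical l.c.K. manifolds}\label{sec:known}

We use the following theorem of Bertelson and Meigniez \cite{BM}: on a compact manifold carrying a non-degenerate 2-form, every closed non-exact 1-form is the Lee form of an l.c.s. structure.

\begin{lemma}\label{lem:examples}
Let $Y$ be a finite connected complex with $\pi_1(Y)=\Gamma$, and let $s\in\pi_2(Y)$. Suppose that some automorphic cocycle on the universal cover is non-zero on $s$. Then there are a compact l.c.s. manifold $M$ with period lattice $\Lambda$ and a $5$-connected map from $M$ to the wedge of $Y$ with some spheres of dimension $6$ or $7$, such that $\langle\tilde\Phi,s\rangle\neq0$.
\end{lemma}

\begin{proof}
Add spheres to $Y$ until its Euler characteristic is zero. Let $M$ be the boundary of a smooth regular neighborhood of a simplicial model of the result in $\R^{2n+1}$, with $n$ large. The Gauss map of $M$ has degree zero, so it is null-homotopic and $TM$ is trivial. By \cite{BM}, $M$ has an l.c.s. form $\Phi_0$ whose Lee form $\w$ induces $\chi$.

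Let $\Theta$ be a $d_\w$-closed 2-form representing the given cocycle. For small $t$ the form $\Phi_0+t\Theta$ is l.c.s., and it is non-zero on $s$ for all but one value of $t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
(1) By hypothesis there is a non-zero element $R=\sum n_gg\in\Z[\Gamma]$ with $\sum n_g\chi(g)=0$. Let $s$ be the sphere in $T^k\vee S^2$, and let $Y$ be obtained by attaching a 3-cell along $Rs$. The cochain with value $\chi(g)$ on $gs$ and zero on the other 2-cells is an automorphic cocycle. Let $M$ be given by lemma \ref{lem:examples}.

Suppose that $\tilde\Phi=S\beta$. The map
\[Q\colon H_2(\tilde M;\Z)\to\R[\Gamma],\qquad Q(c)=\sum_g\langle g_*\beta,c\rangle\,g\]
is $\Z[\Gamma]$-linear. Evaluating $Q(s)$ at $\chi$ gives $\langle\tilde\Phi,s\rangle\neq0$, so $Q(s)\neq0$. But $R\,Q(s)=Q(Rs)=0$, and $\R[\Gamma]$ has no zero divisors. This is a contradiction, and the rest of (1) follows from theorem \ref{thm:crit}.

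\smallskip
(2) Let $\Lambda=\Z$ and let $\gamma$ generate $\Gamma$. Let $Y$ be obtained from $S^1\vee S^2$ by attaching a 4-cell along the Whitehead product $[s,\gamma s]$, and let $M$ be given by lemma \ref{lem:examples}. There is a map $S^2\times S^2\to\tilde M$ whose restrictions to the two factors are $s$ and $\gamma s$.

Suppose that $\Psi\colon M\to X$ satisfies \eqref{eq:emb}, and lift it to a map $\tilde\Psi$ of universal covers. The K\"ahler form of the universal cover of $X$ is then non-zero on $\tilde\Psi_*s$. This is impossible if $X$ is exact. It is also impossible if $X$ is an Oeljeklaus--Toma manifold, whose universal cover is contractible.

Let $X$ be a Kato manifold. It contains a non-separating sphere $\Sigma$ of real codimension one and dimension at least $3$, and $\pi_1(X)=\Z$ \cite{Ka}. The form $\Phi_X$ is $d_{\w_X}$-exact near $\Sigma$, so it is cohomologous to a form supported in $X\setminus\Sigma$. Hence the K\"ahler form of the universal cover is cohomologous to a combination of the translates $\beta_j$, $j\in\Z$, of a closed compactly supported form, and these translates have pairwise disjoint supports.

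The map $\Psi$ multiplies fundamental groups by an integer $d$. It is non-zero because $\w$ is not exact, and we may assume $d>0$. The numbers $a_j=\langle\beta_j,\tilde\Psi_*s\rangle$ are not all zero, and only finitely many are non-zero. Moreover $\langle\beta_j,\tilde\Psi_*\gamma s\rangle=a_{j-d}$. If $j$ is the largest index with $a_j\neq0$, then
\[\int_{S^2\times S^2}\tilde\Psi^*(\beta_j\wedge\beta_{j+d})=a_j^2+a_{j+d}\,a_{j-d}=a_j^2\neq0 .\]
This contradicts the disjointness of the supports.
\end{proof}

\begin{remark}\label{rem:inoue}
{\rm Condition (a) of theorem \ref{thm:crit} is not necessary for embedding in a general l.c.K. manifold. Consider an Oeljeklaus--Toma surface, that is, an Inoue surface. Its smallest exact covering retracts onto a 3-torus, on which the K\"ahler form is not exact (see the appendix of \cite{MMP}). Every class in the homology of this torus is annihilated by a non-zero element of $\Z[\Gamma]$. The argument for part (1) then shows that the l.c.K. form is not a Poincar\'e series.}
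\end{remark}

\section{Conclusions and future work}

Compact l.c.K. manifolds are universal for l.c.s. structures: via reduction for all period lattices, and via embedding for the transcendental ones. In particular, the exactness hypothesis in the embedding theorem of \cite{MMP} can be removed, with a target that is still l.c.K., once Hopf manifolds are replaced by toric models.

Two questions remain. First, is there a compact l.c.s. manifold which embeds in no compact l.c.K. manifold? By theorem \ref{thm:main} its lattice cannot be transcendental. The manifolds in part (1) of theorem \ref{thm:sharp} are the natural candidates, but remark \ref{rem:inoue} shows that a new obstruction would be needed. Second, does theorem \ref{thm:main} have a holomorphic counterpart, which would extend \cite{OV10} to l.c.K. manifolds with integral period lattice and without potential?

\appendix
\section{Removal of singular faces}

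We prove lemma \ref{lem:resolve} by the usual resolution of toric singularities \cite[Section 2.6]{Fu}. The point needing care is that a face may meet its own translates.

Proper faces of a periodic polyhedron are compact. Hence $\Gamma$ permutes them freely, and there are finitely many orbits. Let $\sigma_F$ be the normal cone of a face $F$. Every face contained in a singular face is singular.

Suppose that $F$ is singular and disjoint from its other translates, and let $v\in L$ be a primitive vector in the relative interior of $\sigma_F$. A positive combination of the functions of the facets containing $F$ gives an admissible function $\ell$ with normal $v$, which is non-negative on $P$ and vanishes there exactly on $F$. For small $\eta>0$ the function $\ell-\eta$ is admissible. By convexity, $P\cap\{\ell\leq\eta\}$ is an arbitrarily small neighborhood of $F$ in $P$, so we may assume that its translates are disjoint from each other and from $Z$.

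Adding the inequalities $g(\ell-\eta)\geq0$ produces a periodic polyhedron which agrees with $P$ near $Z$. Its normal cones are obtained by star subdivision at the vectors $gv$. We call this operation {\it cutting} $F$, and we call the new facets {\it marked}.

\begin{proof}[Proof of lemma \ref{lem:resolve}]
First cut all the singular faces of the original polyhedron, one orbit at a time, in order of increasing dimension. This is allowed: two singular faces of the same dimension intersect in a smaller singular face or not at all, and the smaller faces have already been removed.

The resulting normal cones are generated by a regular cone $\sigma$ and by one interior vector from each member of a chain $\sigma\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_s$ of singular cones of the original polyhedron. So they are simplicial. Moreover:
\begin{enumerate}
\item[(i)] every singular face lies in a marked facet;
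\item[(ii)] every marked facet is disjoint from its other translates.
\end{enumerate}
Property (ii) holds because a chain contains at most one cone of each dimension.

Suppose that a singular vertex remains. Choose one whose primitive normals $v_1,\dots,v_n$ generate a sublattice of the largest index. There is a primitive vector $v=\sum t_iv_i\in L$ with $0\leq t_i<1$. It lies in the relative interior of $\sigma_F$ for some singular face $F$. By (i) and (ii), $F$ is disjoint from its other translates, so we can cut it with normal $v$.

Properties (i) and (ii) persist. Each vertex of $F$ is replaced by vertices whose indices are the old one multiplied by the non-zero $t_i$. Thus either the largest index or the number of orbits of vertices attaining it decreases. After finitely many steps all vertices, and hence all faces, are regular.
\end{proof}

\end{document}
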